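\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{cite}

\def\A{\mathcal{A}}
\def\N{\mathcal{N}}
\def\PP{\mathcal{P}}
\def\Ent{\mathcal{S}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\GF{\mathbb{GF}(2)}
\def\Po{\mathrm{Po}}
\def\Fr{\mathrm{Fr}}
\def\Var{\mathrm{Var}}
\def\rank{\mathrm{rank}}
\def\supp{\mathrm{supp}}
\def\Span{\mathrm{span}}
\def\va{\vec{a}}
\def\vs{\vec{\sigma}}
\def\ave#1{\left\langle#1\right\rangle}
\newtheorem{result}{Result}

\begin{document}

\title{Large deviations of the rank of coin-toss power-law random
  matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The typical rank of coin-toss power-law matrices over $\GF$ was
  predicted by continuing the $k$-th moment of the number of solutions
  to $k=0$ under a replica symmetric ansatz. This note computes
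  rigorously the growth rate of this moment for every real $k$, and
  proves a large deviation principle for the rank with an explicit
  rate function. Both results hold over any field and for any limiting
  distribution of the column-sums, with no moment condition. Replica
  symmetry is exact for all $k\ge0$. For $k<0$ the answer is a minimum
  over probability measures, and the minimizer gives the overlap
  distribution. In the coin-toss ensemble with exponent $\beta$, a
  phase with continuous replica symmetry breaking exists if and only
  if $2<\beta<4+\sqrt2$.
\end{abstract}

\section{Introduction}

This note determines, on the exponential scale, the whole distribution
of the rank of a sparse random matrix with independent columns. The
column-sums may follow a power law with no cutoff and with infinite
mean. We first recall where the question comes from and what is known.\\

An $M\times N$ Boolean matrix $\A$ defines the XOR-SAT problem
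$\A\vs=\vec\tau$ over $\GF$. The homogeneous system has
$\N=2^{N-\rank(\A)}$ solutions, so $\ave{\N^k}$ is a generating
function for the rank. Its slope at $k=0$ gives the mean rank, while
the other values of $k$ describe exponentially rare matrices. For
example, the probability that the system is solvable for a uniform
$\vec\tau$ equals $2^{N-M}\ave{\N^{-1}}$.

Mandr\`a, Cosentino Lagomarsino and Bassetti~\cite{source} studied
these moments for the coin-toss ensemble, a model of networks with
power-law degrees~\cite{coins}. They wrote the integer moments as
finite sums, assumed a replica symmetric (RS) saddle point, and
continued it to real $k$. The limit $k\to0$ gave a formula for the
typical rank, which they tested numerically.\\

Much has since been proved about typical matrices. Coja-Oghlan,
Erg\"ur, Gao, Hetterich and Rolvien~\cite{cegh} found the limiting
rank over every field, for prescribed degrees with a finite moment of
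order larger than two. As conjectured by Lelarge, it agrees with the
matching number computed in~\cite{bls}. Finer results on the rank of
typical sparse matrices appear in~\cite{fullrank,gkss,cr}. Less is
known about rare matrices. The moment $k=1$ is analysed
in~\cite{dpwz}. For columns with two nonzero entries, the real moments
are partition functions of the mean-field random-cluster model, solved
in~\cite{bgj}. For longer columns, the calculations of rate functions
that we know of use the nonrigorous replica and cavity methods
(see~\cite{monasson,mora}).\\

Here we compute the growth rate of $\ave{\N^k}$ for all real $k$
(Result~\ref{res:mom}) and the rate function of the rank in both tails
(Result~\ref{res:ldp}). The RS continuation of~\cite{source} is exact
for every $k\ge0$, and its prediction for the typical rank follows for
every $\beta>1$. For $k<0$ it must be replaced by a formula similar to
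that of Crisanti and Sommers for spherical spin
glasses~\cite{cs,talagrand}. We then find exactly for which exponents
$\beta$ the order parameter can have a continuous part
(Result~\ref{res:rsb}).

Two tools come from elsewhere. One is the pinning perturbation
of~\cite{cegh}, which we adapt to exponentially rare events. The other
is a duality between Poisson and exponential variables, found by
Duetting, Feldman and Molina~\cite{dfm} in the study of online
matching. The versions that we need are proved in the appendices.

\section{Matrix Ensemble}\label{sec:ens}

Let $\F$ be a field. The $N$ columns of $\A$ are independent and
identically distributed vectors of $\F^M$. The number of nonzero
entries of a column is called its weight. We assume that, given its
weight, the support of a column is a uniform subset of
$[M]=\{1,\dots,M\}$. The law of the nonzero values is arbitrary,
provided linear dependence is a measurable event. All limits are taken
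for $M\to\infty$ with $N/M\to c\in(0,\infty)$, so that the density of
constraints of~\cite{source} is $\gamma=1/c$.

We assume that the law of the weight converges to a probability
distribution $(\omega_d)_{d\ge0}$, and we exclude the trivial case
$\omega_0+\omega_1=1$. Let $g_s$ be the probability that the support
of a column meets a given set of $s$ rows. The sequence $g_s$ is
nondecreasing and concave, and uniformly in $y\in[0,1]$
\begin{equation}
  g_{\lfloor yM\rfloor}\to g(y)=1-\sum_{d\ge0}\omega_d(1-y)^d .
\end{equation}

In the coin-toss ensemble $\F=\GF$. Each column draws a bias
$\vartheta$ with density proportional to $\vartheta^{-\beta}$ on
$(\alpha/M,1]$, where $\alpha>0$ and $\beta>1$. Its entries are then
independent tosses with that bias. Since $M\vartheta$ converges to a
Pareto variable, the limiting weight is mixed Poisson. All the
$\omega_d$ are positive, and
\begin{equation}\label{eq:coin}
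  g(y)=1-\xi(y),\qquad
  \xi(y)=(\beta-1)\int_1^\infty u^{-\beta}e^{-\alpha yu}\,du .
\end{equation}

Ensemble averages are written $\ave{\cdot}$. We use
$\Po_\lambda(n)=e^{-\lambda}\lambda^n/n!$ and
\[
  H(x,\lambda)=x\log(x/\lambda)-x+\lambda ,
\]
with $H(0,\lambda)=\lambda$ and $H(x,0)=\infty$ for $x>0$. Thus
$\Po_{tM}(N)=e^{-MH(c,t)+o(M)}$.

\section{Calculation of the Moments and of the Rate Function}
\label{sec:mom}

We work with the corank $\kappa=M-\rank(\A)$ and with
\[
  \Lambda(\theta)=\lim\frac1M\log\ave{q^{\kappa}},\qquad
  q=e^\theta,\qquad p=1-\frac1q .
\]
Over $\GF$ one takes $q=2^k$, and then
$N^{-1}\log\ave{\N^k}\to(1-\gamma)k\log2+\gamma\Lambda(k\log2)$.

The order parameter is a probability measure $\zeta$ on $[0,1]$. Put
\[
  W(v)=v-p\int\min(v,y)\,\zeta(dy),\qquad
  \Ent(\zeta)=-\int_0^1\log\frac{W(v)}{v}\,dv,\qquad
  \bar g=\int g\,d\zeta ,
\]
and define
\begin{equation}
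  \PP(\zeta)=\Ent(\zeta)+c\log(1-p\bar g).
\end{equation}
For a point mass $\delta_y$ this becomes
\begin{equation}\label{eq:rs}
  \varphi(y)=py\log\frac qy-(1-py)\log(1-py)+c\log\big(1-pg(y)\big).
\end{equation}
Eq.~\ref{eq:rs} is the RS expression of~\cite{source} in our
normalization. It corresponds to giving frequency $y/2^k$ to each
nonempty set of replicas.

\begin{result}\label{res:mom}
  For every ensemble of Section~\ref{sec:ens} and every real $\theta$,
  the limit $\Lambda(\theta)$ exists, and
  \begin{equation}\label{eq:main}
    \Lambda(\theta)=\max_{0\le y\le1}\varphi(y)\quad(\theta\ge0),
    \qquad\qquad
    \Lambda(\theta)=\min_{\zeta}\PP(\zeta)\quad(\theta\le0).
  \end{equation}
\end{result}

To state the second result, let
\begin{equation}\label{eq:typ}
  r_0=\max_{0\le y\le1}\{y-y\log y-c\,g(y)\}.
\end{equation}
For $0<y\le1$, let $b=g'(y)$ and $a=g(y)-yg'(y)>0$ be the slope and
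the intercept of the tangent to $g$ at $y$. For $t>0$ and $r\le y$ set
\begin{equation}
  J_t(r,y)=H(y,e^{-tb})+H(1-y,1-e^{-tb})+H(y-r,ta)-H(c,t).
\end{equation}

\begin{result}\label{res:ldp}
  For every ensemble of Section~\ref{sec:ens}, $\kappa/M\to r_0$ in
  probability. Moreover $\kappa/M$ satisfies a large deviation
  principle on $[0,1]$ with speed $M$ and rate function
  \begin{equation}\label{eq:rate}
    I(r)=\begin{cases}
      \displaystyle\sup_{\theta\le0}\,\{\theta r-\Lambda(\theta)\},
      & r\le r_0,\\[2ex]
      \displaystyle\inf_{r\le y\le1}\ \sup_{t>0}\ J_t(r,y), & r>r_0 .
    \end{cases}
  \end{equation}
\end{result}

The derivation takes the rest of this section and
Appendices~\ref{app:rank}--\ref{app:tail}.

\paragraph{Reduction to exponential variables.}
For $S\subseteq[M]$ let $N(S)$ be the number of columns whose support
meets $S$, and let
\[
  D=\max_{S\subseteq[M]}\{|S|-N(S)\}.
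\]
By the Hall--Ore theorem, $M-D$ is the matching number of the factor
graph. The rows in $S$ have rank at most $N(S)$, so $\kappa\ge D$.
Appendix~\ref{app:rank} shows that for every $\varepsilon>0$
\begin{equation}\label{eq:equiv}
  \frac1M\log\Prob(\kappa-D\ge\varepsilon M)\to-\infty .
\end{equation}
Both variables lie in $[0,M]$, so it suffices to prove the two results
with $D$ in place of $\kappa$. Write $Z_N=\ave{q^D}$.

Suppose now that the number of columns is Poisson with mean $tM$, and
denote the average by $\ave{\cdot}_t$. Let $X_1,\dots,X_M$ be
independent exponential variables of mean one, and put
\[
  X(S)=\sum_{i\in S}X_i,\qquad
  Y=\max_{S\subseteq[M]}\{X(S)-tMg_{|S|}\}.
\]
The maxima defining $D$ and $Y$ have smallest maximizers $S_D$ and
$S_Y$. Appendix~\ref{app:dual} proves the exact identity
\begin{equation}\label{eq:dual}
  \ave{q^D\,;\,S_D=S}_t=\E\big[e^{pY};\,S_Y=S\big]
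  \qquad(q>0,\ S\subseteq[M]).
\end{equation}
If $T_s$ is the sum of the $s$ largest $X_i$, then
$Y=\max_s(T_s-tMg_s)$. By R\'enyi's representation of exponential
order statistics~\cite{renyi}, jointly in $s$,
\begin{equation}\label{eq:renyi}
  T_s=\sum_{i=1}^M\min(1,s/i)\,\eta_i ,
\end{equation}
where the $\eta_i$ are again independent exponentials of mean one.
Hence the variable
\[
  Y_\zeta=\int\big(T_{\lfloor yM\rfloor}-tMg_{\lfloor yM\rfloor}\big)
  \,\zeta(dy)\ \le\ Y
\]
is an affine function of the $\eta_i$. Integrating over them gives,
uniformly in $\zeta$ and locally uniformly in $t$,
\begin{equation}\label{eq:lin}
  \frac1M\log\E\,e^{pY_\zeta}\to\Ent(\zeta)-pt\bar g .
\end{equation}
To return to a fixed number of columns we use
\begin{equation}\label{eq:tz}
  \PP(\zeta)=\Ent(\zeta)-pt\bar g+H(c,t)\qquad\text{at}\qquad
  t=t_\zeta:=\frac{c}{1-p\bar g}.
\end{equation}

\paragraph{Negative $\theta$.}
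Here $p<0$. Summing Eq.~\ref{eq:dual} over $S$ and using
$Y\ge Y_\zeta$, we get
\[
  \limsup\frac1M\log\ave{q^D}_t\le
  F(t):=\min_\zeta\{\Ent(\zeta)-pt\bar g\}.
\]
The functional in braces is convex and weakly continuous, since $W$ is
affine in $\zeta$ and $1\le W(v)/v\le1/q$. Its derivative in the
direction $\delta_y-\zeta$ is $p\,[\Phi(y)-\int\Phi\,d\zeta]$, where
\begin{equation}
  \Phi(y)=\int_0^1\frac{\min(v,y)}{W(v)}\,dv-t\,g(y).
\end{equation}
Thus $\zeta$ is a minimizer if and only if
\begin{equation}\label{eq:opt}
  \Phi(y)=\max\Phi\qquad\text{for all }y\in\supp\,\zeta .
\end{equation}

Take a minimizer, and tilt the law of the $\eta_i$ by $e^{pY_\zeta}$.
They remain independent exponentials, now with means $v/W(v)+O(1/i)$ at
$v=i/M$. By Eq.~\ref{eq:renyi} and Chebyshev's inequality,
$T_{\lfloor yM\rfloor}/M\to\Phi(y)+tg(y)$ in probability. The
convergence is uniform in $y$, because $T_s$ is monotone and the limit
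is continuous. Eq.~\ref{eq:opt} then gives $(Y-Y_\zeta)/M\to0$ in
probability under the tilted law. Therefore
$\E e^{pY}\ge e^{-o(M)}\E e^{pY_\zeta}$, and
\begin{equation}\label{eq:pois}
  \frac1M\log\sum_{n\ge0}\Po_{tM}(n)Z_n\to F(t).
\end{equation}

The function $F$ is concave in $t$, being a minimum of affine
functions. By Eq.~\ref{eq:pois}, $t+F(t)$ is convex in $\log t$. The
two properties force opposite inequalities between the one-sided
derivatives. So $F$ is continuously differentiable, and
$F'(t)=-p\bar g$ for every minimizer.

The continuous function $t(1+F'(t))$ lies between $t$ and $t/q$, so it
equals $c$ for some $t$. Fix any such $t$. By Chernoff's bound, the sum
in Eq.~\ref{eq:pois} is carried by the terms with $n=cM+o(M)$. Since
$q\le Z_n/Z_{n+1}\le1$, these terms agree up to factors $e^{o(M)}$.
Hence $M^{-1}\log Z_N\to F(t)+H(c,t)$. By Eq.~\ref{eq:tz}, this limit
is $\PP(\zeta)$ for any minimizer $\zeta$ at $t$. For an arbitrary
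$\zeta$, the bound $\Po_{t_\zeta M}(N)Z_N\le\ave{q^D}_{t_\zeta}$ gives
$\Lambda\le\PP(\zeta)$. This proves Eq.~\ref{eq:main} for
$\theta\le0$.

The argument also shows that \emph{$\zeta$ minimizes $\PP$ if and only
if Eq.~\ref{eq:opt} holds with $t=t_\zeta$}. Indeed, if it holds, then
$t(1+F'(t))=c$ at $t=t_\zeta$, and the last paragraph applies.
Conversely, the directional derivatives of $\PP$ at $\zeta$ are those
computed above with $t=t_\zeta$.

\paragraph{Positive $\theta$: upper bound.}
On the event $|S_Y|=s$ we have $Y=Y_\zeta$ with $\zeta=\delta_{s/M}$.
So Eq.~\ref{eq:dual} gives
\[
  \Po_{tM}(N)\ave{q^D\,;\,|S_D|=s}\le\E\,e^{pY_\zeta}.
\]
We choose $t=t_\zeta\in[c,cq]$ separately for each $s$, and sum over
$s$. Eqs.~\ref{eq:lin} and~\ref{eq:tz} yield
\begin{equation}\label{eq:up}
  \limsup\frac1M\log Z_N\le\max_y\varphi(y).
\end{equation}

\paragraph{Typical value and lower tail.}
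As $\theta\to0$, uniformly in $\zeta$,
\[
  \PP(\zeta)=\theta\int\big(y-y\log y-cg(y)\big)\,\zeta(dy)
  +O(\theta^2).
\]
Both right-hand sides in Eq.~\ref{eq:main} are therefore
$\theta r_0+O(\theta^2)$. Chernoff's bound gives $D/M\to r_0$ in
probability. Note that $r_0\ge(1-c)_+$.

Since $[0,1]$ is compact, the large deviation principle reduces to a
local statement~\cite[Theorem~4.1.11]{dz}: the upper and lower limits
of $M^{-1}\log\Prob(|D/M-r|<\varepsilon)$ both tend to $-I(r)$ as
$\varepsilon\to0$. Let $r\le r_0$. The upper bound is Chernoff's.

For the lower bound, note that $\Lambda$ is convex on $\theta<0$. It
is also a minimum of functions whose second derivatives in $\theta$
are locally bounded, uniformly in $\zeta$. Hence it is continuously
differentiable there. Under the law tilted by $q^D$, the ratio $D/M$
then concentrates at $r=\Lambda'(\theta)$, and this gives the lower
bound at that $r$. Such points fill the interval $(r_-,r_0)$, where
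$r_-=\Lambda'(-\infty)$. At $r_0$ the bound follows from the law of
large numbers. At $r_-$ it follows because $I$ is nonincreasing on
$[0,r_0]$. Below $r_-$ we have $I=\infty$.

For $\theta>0$ nothing guarantees differentiability, so the upper tail
needs another method. Appendix~\ref{app:tail} proves Eq.~\ref{eq:rate}
for $r>r_0$ and shows that Eq.~\ref{eq:up} is sharp.

\section{Symmetry Breaking and Organization of the Solution Space}
\label{sec:rsb}

We now specialize to the coin-toss ensemble and to $k<0$, with
$q=2^k$. Let $\ave{\cdot}^{(k)}$ denote the average when each matrix
is reweighted by $\N^k$. For $k=-1$ this is the ensemble conditioned
on the solvability of $\A\vs=\vec\tau$.

The measure $\zeta$ describes the transposed system $\A^T\vs=\vec0$,
whose equations have power-law lengths. Let $\vs\in\{0,1\}^M$ be a
uniform solution, and put
\[
  R=\frac1M\sum_{i=1}^M(-1)^{\sigma_i}.
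\]
The solutions form a group, so $R$ has the law of the overlap between
two independent solutions.

\begin{result}\label{res:rsb}
  In the coin-toss ensemble with $k<0$, the minimizer $\zeta$ of $\PP$
  is unique. In the reweighted ensemble $1-R$ converges in law to
  $\zeta$. Moreover:
  \begin{enumerate}
  \item[(i)] If $\beta\le2$ or $\beta\ge4+\sqrt2$, then $\zeta$ is
    supported on at most two points, for all $\alpha$, $\gamma$, $k$.
  \item[(ii)] If $2<\beta<4+\sqrt2$, there are $\alpha$, $\gamma$, $k$
    for which $\zeta$ has a positive density on an interval.
  \item[(iii)] If $2<\beta\le3$, this happens for every $\alpha>0$,
    every $\gamma<1$ and all sufficiently negative $k$.
  \item[(iv)] If $\beta<2$, then for all $\alpha$ and $k$ there is a
    $\gamma$ for which $\zeta$ has exactly two atoms.
  \end{enumerate}
\end{result}

In cases (ii)--(iv), uniqueness gives $\Lambda<\varphi(y)$ for every
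$y$. No choice of the RS saddle point is then correct.

\paragraph{The overlap.}
Let $N_d$ be the number of columns of weight $d$, and let
$m_d=\int(1-y)^d\,\zeta(dy)$. Multiplying the probability of the
columns of weight $d$ by $e^u$ and normalizing gives another ensemble
of Section~\ref{sec:ens}. By Result~\ref{res:mom},
\[
  \lim\frac1M\log\ave{q^\kappa e^{uN_d}}=
  \min_\zeta\Big\{\Ent(\zeta)+
  c\log\big[1-p\bar g+(e^u-1)\,\omega_d(1-p+pm_d)\big]\Big\}.
\]
The left side is convex in $u$. Any minimizer $\zeta$ of $\PP$ gives a
smooth function that touches it from above at $u=0$. So the limit is
differentiable at $u=0$, and the derivatives converge. Dividing the
derivative for $d$ by the one for $d=0$, we obtain
\begin{equation}\label{eq:ratio}
  \frac{\ave{N_d}^{(k)}}{\ave{N_0}^{(k)}}\to
  \frac{\omega_d}{\omega_0}\,(1-p+pm_d).
\end{equation}

Apply this with $N+1$ columns, and compute the left side from the last
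column $\va$. Adding $\va$ to $\A$ multiplies $q^\kappa$ by
$1-p+p\,\mathbf 1\{\va\in\Span\,\A\}$. The indicator is the mean of
$(-1)^{\vs\cdot\va}$ over the solutions $\vs$. For fixed $\vs$, the
mean of $(-1)^{\vs\cdot\va}$ over the vectors $\va$ of weight $d$ is
$R^d+O(d^2/M)$. So Eq.~\ref{eq:ratio} says that
$\ave{R^d}^{(k)}\to m_d$ for every $d$. This proves the convergence in
law. It also shows that all minimizers have the same moments, and
therefore coincide.

\paragraph{The support.}
Set $t=t_\zeta$ and
\[
  \psi(x)=\Big[(\beta-1)\int_1^\infty u^{2-\beta}e^{-xu}\,du\Big]^{-1},
  \qquad h(y)=\frac{\psi(\alpha y)}{t\alpha^2}.
\]
Eq.~\ref{eq:coin} gives $g'(y)=\alpha\int_{\alpha y}^\infty dx/\psi(x)$.
For $y>0$ we therefore have
\begin{equation}\label{eq:phi2}
  \Phi'(y)=\int_y^1\frac{dv}{W(v)}-tg'(y),\qquad
  \Phi''(y)=\frac1{h(y)}-\frac1{W(y)} .
\end{equation}
The function $W$ is concave, and $W''=p\zeta$ on $(0,1)$. Since
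$\Phi'(1)<0$, the point $1$ is not in the support. By
Eq.~\ref{eq:opt},
\begin{equation}\label{eq:contact}
  \Phi'(y)=0\quad\text{and}\quad W(y)\le h(y)
  \qquad\text{for }y\in\supp\,\zeta,\ y>0 .
\end{equation}
As in spherical spin glasses~\cite{talagrand}, the structure of
$\zeta$ is governed by the convexity of one function, here $\psi$.
Appendix~\ref{app:psi} proves three facts:
\begin{itemize}
\item $\psi'\ge\psi$ on $(0,\infty)$;
\item $\psi''>0$ on $(0,\infty)$ if $\beta\le2$ or $\beta\ge4+\sqrt2$;
\item $\psi''<0$ on some interval $(0,x_c)$ if $2<\beta<4+\sqrt2$.
\end{itemize}

\emph{Case (i).} The function $W-h$ is strictly concave, so it is
positive on a single interval, possibly empty. By Eq.~\ref{eq:phi2},
$\Phi$ is strictly convex on that interval and strictly concave on
each side of it. Thus $\Phi$ has at most two maximizers.

\emph{Case (ii).} Choose $0<x_1<x_2<x_c$ and $0<\ell<\psi(x_2)$, and
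define
\[
  \Omega(x)=\begin{cases}
    x\,\psi(x_1)/x_1, & 0\le x\le x_1,\\
    \psi(x), & x_1\le x\le x_2,\\
    \psi(x_2)+\ell\,(x-x_2), & x\ge x_2 .
  \end{cases}
\]
The function $\psi$ is positive and concave on $(0,x_2]$, and
$\psi'>\ell$ on $[x_2,\infty)$. So $\Omega$ is concave and
$\Omega\le\psi$. At infinity $1/\psi$ is integrable and $1/\Omega$ is
not. Hence there is $\alpha>x_2$ with
\begin{equation}\label{eq:alpha}
  \int_{x_2}^\alpha\frac{dx}{\Omega(x)}=
  \int_{x_2}^\infty\frac{dx}{\psi(x)} .
\end{equation}
Put $t=\ell/\alpha$, $q=\ell x_1/\psi(x_1)<1$ and
$W(v)=\Omega(\alpha v)/(\ell\alpha)$. The slope of $W$ decreases from
$1/q$ to $1$. So $\zeta=W''/p$ is a probability measure, with support
$[x_1/\alpha,x_2/\alpha]$ and with positive density $h''/p$ inside.
Finally put $c=t(1-p\bar g)$, so that $t=t_\zeta$.

We have $W\le h$, with equality on the support. Thus $\Phi$ is
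concave, and it is affine on the support. Eq.~\ref{eq:alpha} says that
$\Phi'(x_2/\alpha)=0$. So Eq.~\ref{eq:opt} holds, and $\zeta$ is the
minimizer.

\emph{Case (iii).} We first bound $t$. Let $K=\Phi+tg\ge0$. The
definition of $W$ gives $K(1)-p\int K\,d\zeta=1$. Since
$\max\Phi\ge\Phi(0)=0$ and $p<0$,
\[
  t\le c=t-pt\bar g=t+1-K(1)+p\max\Phi\le t+1 .
\]
As $c>1$, the parameter $t$ stays in a compact subset of $(0,\infty)$
when $q\to0$.

Here $g'(0)<\infty$, so $\Phi'(0+)=\infty$ and $y_1=\min\supp\,\zeta$
is positive. By Eq.~\ref{eq:contact},
$y_1/q=W(y_1)\le h(y_1)\le h(1)$. Hence $y_1\to0$ as $q\to0$. Since
$\psi(0+)=0$ for $\beta\le3$, also $W(y_1)\to0$.

Fix $0<y_c<\min(1,x_c/\alpha)$, and suppose that the support misses
$(y_1,y_c]$ for arbitrarily small $q$. The slope of $W$ just after
$y_1$ is $1$ if there is no other support point. Otherwise it is at
most $h(1)/(y_c-y_1)$, by Eq.~\ref{eq:contact} at the next support
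point. In both cases it is bounded, so concavity gives
$\int_{y_1}^1dv/W\to\infty$. But this integral equals
$tg'(y_1)\le cg'(0)$, a contradiction.

For small $q$ there is thus a support point $y_2\in(y_1,y_c]$. The
support has no gap between $y_1$ and $y_2$. On such a gap $W$ would be
affine and $h$ strictly concave, so Eq.~\ref{eq:contact} would give
$W<h$ and $\Phi''<0$ inside, while $\Phi'$ vanishes at both ends.
Therefore $\Phi$ is constant on $[y_1,y_2]$ and $W=h$ there. The
density of $\zeta$ on $(y_1,y_2)$ is $h''/p>0$.

\emph{Case (iv).} By uniqueness, $\zeta$ depends continuously on $c$.
Suppose that $\zeta=\delta_{y(c)}$ for all $c$. We have $t\ge cq$, and
$\psi(x)\le Cx^{3-\beta}$ on $(0,\alpha]$. If $y(c)>0$, the inequality
$y\le W(y)\le h(y)$ then bounds $y(c)$ away from zero, locally
uniformly in $c$. So the set $\{c:y(c)=0\}$ is both open and closed.
By Eq.~\ref{eq:opt}, it is the set of $c$ such that
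$y-y\log y\le cg(y)$ for all $y$. This fails for small $c$. It holds
for large $c$, because $g(y)\ge C'y^{\beta-1}$ with $C'>0$. This
contradiction, together with (i), proves (iv).

\section{Conclusion}

We have computed all real moments of the number of solutions, and the
rate function of the rank, for sparse matrices with independent
columns. The answers depend on the column law only through $g$, and
they do not depend on the field.

For the coin-toss ensemble this settles the status of the replica
calculation of~\cite{source}. It is exact for all $k\ge0$. The typical
corank is given exactly by Eq.~\ref{eq:typ}, on both sides of the
transition observed there. For $k<0$ the symmetry can break, and the
exponent $\beta$ decides how. At most two overlap values occur outside
the range $2<\beta<4+\sqrt2$, and a continuum of values can occur
inside it. This breaking is a property of the reweighted ensemble, and
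is distinct from the clustering that leaf removal detects in typical
matrices.

The independence of the columns is essential for Eq.~\ref{eq:dual}.
Ensembles in which the row-sums are also prescribed are not covered.

\appendix

\section{Comparison of the Rank with the Matching Number}
\label{app:rank}

In this appendix we prove Eq.~\ref{eq:equiv}. Following~\cite{cegh},
we add a few random unit vectors to the columns in order to remove
short linear relations. An entropy inequality then carries the
estimate over to rare events.

For a subspace $V\subseteq\F^M$ let $\Fr(V)=\{i:e_i\in V\}$ be the set
of frozen rows, and let
\[
  C_V(i)=\Fr(V+\F e_i)\setminus\Fr(V).
\]
This set is empty if $i$ is frozen. Otherwise it consists of the $j$
such that $e_j$ is a nonzero multiple of $e_i$ modulo $V$. We call a
vector $\va$ \emph{regular} for $V$ if its support has an ordering
$i_1,\dots,i_d$ with
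\[
  C_{V+\Span(e_{i_1},\dots,e_{i_{l-1}})}(i_l)=C_V(i_l),
  \qquad l=1,\dots,d .
\]
In that case the unfrozen $e_{i_l}$ are independent modulo $V$, and
adding all of them to $V$ freezes only the rows in
$\bigcup_lC_V(i_l)$. If $\va$ has at most one unfrozen coordinate, its
support lies in $\Fr(V+\F\va)$. If it has two or more, then modulo $V$
it is nonzero and is not a multiple of any $e_{i_l}$. Hence, for
regular $\va$,
\begin{equation}\label{eq:reg}
  \supp\,\va\not\subseteq\Fr(V+\F\va)\quad\Longrightarrow\quad
  \va\notin V\ \text{ and }\ \Fr(V+\F\va)=\Fr(V).
\end{equation}

Let $j_1,j_2,\dots$ be independent uniform rows, and let
$U_m=\Span(e_{j_1},\dots,e_{j_m})$. Fix $V$ and a row $i$. The set
$C_{V+U_m}(i)$ is nondecreasing in $m$ until $i$ freezes, and it is
empty afterwards. Once it has at least $\sqrt M$ elements, each step
freezes $i$ with probability at least $1/\sqrt M$. So the expected
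number of steps at which it changes is at most $2\sqrt M+1$.

Take $m$ uniform in $\{0,\dots,L-1\}$ with $L=\lceil M^{3/4}\rceil$,
and put $U=U_m$. The row $j_{m+l}$ is independent of $U_m$ and
$U_{m+l-1}$, so
\[
  \Prob\big(C_{V+U_{m+l-1}}(j_{m+l})\ne C_{V+U}(j_{m+l})\big)
  \le\frac{(l-1)(2\sqrt M+1)}{L}.
\]
For fixed $d$, the rows $j_{m+1},\dots,j_{m+d}$ are distinct with
probability $1-o(1)$, and they then form a uniform support of size
$d$. The weights are tight. So there is a sequence $\delta_M\to0$ such
that, for a column $\va$ independent of $U$,
\begin{equation}\label{eq:pin}
  \Prob(\va\text{ is not regular for }V+U)\le\delta_M
  \qquad\text{for every }V .
\end{equation}

Suppose that Eq.~\ref{eq:equiv} fails for some $\varepsilon$, which we
may take smaller than $c$. Along a subsequence, the event
$\{\kappa-D\ge\varepsilon M\}$ then has probability at least
$e^{-CM}$. Let $\mathbb Q$ be the law of the columns
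$\va_1,\dots,\va_N$ conditioned on this event, with $U$ independent of
them. The columns are exchangeable under $\mathbb Q$.

Let $\mathcal H_n$ be the mean relative entropy of the
$\mathbb Q$-law of $\va_n$ given the earlier columns, with respect to
the original column law. The chain rule gives
$\sum_n\mathcal H_n\le CM$. So $\mathcal H_n\le3C/\varepsilon$ for
some $n>N-\varepsilon M/2$. We apply the inequality
\[
  \mu(B)\le\frac{\mathrm{KL}(\mu\|\mu')+\log2}{\log(1/\mu'(B))},
\]
where $\mu$ is the law of $(\va_1,\dots,\va_n,U)$ and $\mu'$ is
obtained from it by replacing $\va_n$ with a fresh column. By
Eq.~\ref{eq:pin},
\[
  \mathbb Q\big(\va_n\text{ is not regular for }
  U+\Span(\va_1,\dots,\va_{n-1})\big)
  \le\frac{3C/\varepsilon+\log2}{\log(1/\delta_M)}\to0 .
\]

Let $V=U+\Span(\va_1,\dots,\va_n)$, and let $V^{(l)}$ be defined in
the same way with $\va_l$ omitted. By exchangeability, there is an
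outcome with $\kappa-D\ge\varepsilon M$ in which $\va_l$ is regular
for $V^{(l)}$ for all but $o(M)$ indices $l\le n$. Put
$S=[M]\setminus\Fr(V)$. If a regular $\va_l$ meets $S$,
Eq.~\ref{eq:reg} shows that $\va_l\notin V^{(l)}$ and that $V^{(l)}$
contains every $e_i$ with $i\notin S$. These columns and these unit
vectors are therefore linearly independent, and
\[
  \rank(\A)+L\ \ge\ \dim V\ \ge\ M-|S|+N(S)-\varepsilon M/2-o(M).
\]
Thus $\kappa\le D+\varepsilon M/2+o(M)$, a contradiction.

\section{Calculation of {\boldmath$\ave{q^D}_t$}}\label{app:dual}

The duality behind Eq.~\ref{eq:dual} is due to Duetting, Feldman and
Molina. Their Theorem~3.1~\cite{dfm} equates the expected optima of
the Poisson and exponential problems, and they prove it by reducing
the law of a supermodular maximum to laws along chains of sets. We
need a version that also records the maximizing set, and we prove it
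directly.

For each nonempty $B\subseteq[M]$, let the number of columns with
support $B$ be an independent Poisson variable with arbitrary mean
$\lambda_B\ge0$. Put $\lambda(S)=\sum_{B\cap S\ne\emptyset}\lambda_B$
and $Y=\max_S\{X(S)-\lambda(S)\}$. We show by induction on $M$ that
\[
  z_S:=\E[q^D;S_D=S]\qquad\text{equals}\qquad
  \tilde z_S:=\E[e^{pY};S_Y=S].
\]
By continuity we may assume $q\ne1$. Let $z=\sum_Sz_S$ and
$\tilde z=\sum_S\tilde z_S$.

Let $G(S)$ stand for either $|S|-N(S)$ or $X(S)-\lambda(S)$. It is
supermodular, that is,
\[
  G(T)\le G(T\cap S)+G(T\cup S)-G(S).
\]
So its maximizers are closed under intersection. The same inequality
shows that $S$ is the smallest maximizer if and only if $G(T)<G(S)$
for all $T\subsetneq S$ and $G(T)\le G(S)$ for all $T\supseteq S$.

The first condition and the value $G(S)$ depend only on the
\emph{restricted} system, which has rows $S$ and supports $B\cap S$.
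The second condition says that $\emptyset$ is the smallest maximizer
of the \emph{contracted} system, which has rows $[M]\setminus S$ and
keeps only the supports disjoint from $S$. In both models these two
systems are independent. Hence
\begin{equation}\label{eq:fact}
  z_S=z_S^{\rm res}\,z_\emptyset^{\rm con},\qquad
  \tilde z_S=\tilde z_S^{\rm res}\,\tilde z_\emptyset^{\rm con}.
\end{equation}
By induction, $z_S=\tilde z_S$ for $S\ne\emptyset,[M]$. For $M=1$
there is no such $S$.

An extra column with support $B$ lowers $D$ by one if $B$ meets $S_D$,
and leaves it unchanged otherwise. In the exponential model the
maximizer is almost surely unique, and
$\partial Y/\partial\lambda_B=-\mathbf 1\{B\cap S_Y\ne\emptyset\}$.
Thus $z$ and $\tilde z$ are continuously differentiable, and
\begin{equation}\label{eq:der}
  \frac{\partial(z-\tilde z)}{\partial\lambda_B}
  =-p\sum_{S\cap B\ne\emptyset}(z_S-\tilde z_S)
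  =-p\,(z_{[M]}-\tilde z_{[M]}).
\end{equation}
The right side does not depend on $B$. So $z-\tilde z$ depends only on
$\lambda=\sum_B\lambda_B$. When all the intensity is placed on
$B=\{1\}$, direct integration gives
\[
  z=\tilde z=q^{M-1}\big(1+(q-1)e^{-\lambda}\big).
\]
Therefore $z=\tilde z$ always. Eq.~\ref{eq:der} now gives
$z_{[M]}=\tilde z_{[M]}$, and subtraction gives
$z_\emptyset=\tilde z_\emptyset$.

\section{Calculation of the Upper Tail}\label{app:tail}

We bound the law of $D$ from both sides by the same explicit quantity.
Let $b_s=M(g_{s+1}-g_s)$ for $s<M$, let $b_M=b_{M-1}$, and let
$a_s=g_s-sb_s/M$. Concavity gives $a_s\ge0$ and $g_l\le a_s+b_sl/M$
for all $l$. For $s<M$, a column of weight $d$ contributes at most
$d(1-s/M)^{d-1}$ to $b_s$. So dominated convergence gives $b_s\to b$
and $a_s\to a$ when $s/M\to y\in(0,1]$. For $1\le j\le s$ put
\begin{equation}
  B_t(s,j)=\binom Ms e^{-tb_ss}\,(1-e^{-tb_s})^{M-s}\,
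  \frac{\Po_{tMa_s}(s-j)}{\Po_{tM}(N)} .
\end{equation}

\paragraph{Upper bound.}
Suppose that $S_D=S$, $|S|=s$ and $D=j$. Then exactly $s-j$ columns
meet $S$. None of them meets $S$ in a single row, since removing that
row would give a smaller maximizer. A column meets $S$ at least twice
with probability $g_s-s(g_s-g_{s-1})\le a_s$.

We use Eq.~\ref{eq:fact} in the Poisson ensemble. The restricted
system contributes a probability of at most
$e^{-tb_ss}\Po_{tMa_s}(s-j)$. For the contracted system,
$z_\emptyset^{\rm con}=\tilde z_\emptyset^{\rm con}
\le(1-e^{-tb_s})^{M-s}$, because the event in question requires
$X_i\le tb_s$ for each $i\notin S$. Conditioning on the number of
columns, we obtain
\begin{equation}\label{eq:ub}
  \Prob(D=j)\le\sum_{s=j}^M\ \inf_{t>0}B_t(s,j).
\end{equation}
Let $j/M\to r>0$ and $s/M\to y$. Stirling's formula and the lower
semicontinuity of $H$ give
$\limsup M^{-1}\log B_t(s,j)\le-J_t(r,y)$ for every $t$. Passing to
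subsequences in Eq.~\ref{eq:ub} proves the local upper bound for
$r>r_0$.

\paragraph{A comparison inequality.}
Let $f$ be a nondecreasing submodular function on the subsets of
$[M]$, with $f(\emptyset)=0$. Let $x_1,\dots,x_M$ be independent
exponentials of rate $\tau$. Define $\tilde z^f_S$ as in
Appendix~\ref{app:dual}, with $Y=\tau\max_S\{x(S)-f(S)\}$. We apply
Edmonds' greedy construction~\cite{edmonds}, and set successively
\[
  u_i=\min\Big\{x_i,\ \min_{i\in T\subseteq[i]}
  \big[f(T)-u(T\setminus\{i\})\big]\Big\}.
\]
Let $\Gamma=\{i:x_i>u_i\}$ and $\rho=u([M])$. Then $u\ge0$ and
$u(T)\le f(T)$ for all $T$. Call $T$ tight if equality holds. Tight
sets are closed under union and intersection, and every $i\in\Gamma$
lies in one. Now
\[
  x(T)-f(T)\le\sum_{i\in\Gamma}(x_i-u_i),
\]
with equality exactly when $T$ is tight and contains $\Gamma$. So
$Y=\tau\sum_{i\in\Gamma}(x_i-u_i)$, and $S_Y$ is determined by $u$ and
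$\Gamma$.

Given $\Gamma$, the vector $u$ depends only on the $x_i$ with
$i\notin\Gamma$. The excesses $x_i-u_i$ with $i\in\Gamma$ range freely
over $(0,\infty)$, and integrating over each of them gives a factor
$q$. Hence
\begin{equation}\label{eq:nu}
  \tilde z_S^f=\sum_{j=0}^Mq^j\tau^{M-j}\int e^{-\tau\rho}\,
  \nu^f_{j,S}(d\rho).
\end{equation}
Here $\nu^f_{j,S}$ is the image under $\rho$ of Lebesgue measure on
the vectors $(x_i)_{i\notin\Gamma}$ compatible with $\Gamma$ and $S$,
summed over $|\Gamma|=j$. It is a finite positive measure on
$[0,f([M])]$, and it does not depend on $\tau$ or $q$.

Assume $f\le1$. The coefficient of $q^j\tau^N/N!$ in
$e^\tau\tilde z_S^f$ is then
\begin{equation}\label{eq:pi}
  \pi_N^f(j,S)=\frac{N!}{(N-M+j)!}\int(1-\rho)^{N-M+j}\,
  \nu^f_{j,S}(d\rho)\ \ge\ 0,
\end{equation}
and it vanishes if $N-M+j<0$. Put $\pi_N^f(j)=\sum_S\pi_N^f(j,S)$.

Let $f_0\le f_1\le1$ be two such functions, and let
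$f_\epsilon=(1-\epsilon)f_0+\epsilon f_1$. Differentiating $Y$ in
$\epsilon$ gives
\[
  \tilde z^{f_1}-\tilde z^{f_0}=-p\tau\int_0^1\sum_S(f_1-f_0)(S)\,
  \tilde z_S^{f_\epsilon}\,d\epsilon .
\]
Multiply by $e^\tau$ and compare the coefficients of $\tau^N/N!$. By
Eq.~\ref{eq:pi} the series can be integrated term by term, and
\[
  \sum_jq^j\big(\pi_N^{f_1}(j)-\pi_N^{f_0}(j)\big)
  =-(1-q^{-1})\sum_jq^jw_j\qquad\text{with all }w_j\ge0 .
\]
Summing the coefficients of $q^i$ over $i\ge j$ yields
\begin{equation}\label{eq:mono}
  \sum_{i\ge j}\pi_N^{f_0}(i)=w_j+\sum_{i\ge j}\pi_N^{f_1}(i)
  \ \ge\ \pi_N^{f_1}(j).
\end{equation}

\paragraph{Lower bound.}
Take $f_0(T)=g_{|T|}$. By Eq.~\ref{eq:dual},
$\pi_N^{f_0}(j)=\Prob(D=j)$. Fix $1\le j\le s$, let
$f_2(T)=a_s+b_s|T|/M$ for $T\ne\emptyset$, and take
$f_1=\min(1,f_2)\ge f_0$. Whenever the greedy construction for $f_2$
ends with $\rho<1$, it coincides with the one for $f_1$. Hence
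$\sum_S\nu^{f_1}_{j,S}\ge\sum_S\nu^{f_2}_{j,S}$ on $[0,1)$.

For $f_2$ and $|S|=s$, the event $S_Y=S$ means, up to a null set, that
$S=\{i:x_i>b_s/M\}$ and $\sum_{i\in S}(x_i-b_s/M)>a_s$. By lack of
memory, with $\tau=tM$,
\[
  \tilde z_S^{f_2}=e^{-tb_ss}(1-e^{-tb_s})^{M-s}
  \sum_{i=1}^sq^i\,\Po_{\tau a_s}(s-i).
\]
Compare this with Eq.~\ref{eq:nu}. By uniqueness of Laplace
transforms, $\nu^{f_2}_{j,S}$ is $a_s^{s-j}/(s-j)!$ times the image of
Lebesgue measure on $[0,b_s/M]^{M-s}$ under $\rho=g_s+\sum_ix_i$.
Eqs.~\ref{eq:pi} and~\ref{eq:mono} now give, for every $t>0$,
\begin{equation}\label{eq:lb}
  \Prob(D\ge j)\ge B_t(s,j)\;
  \E\big[\Po_{tM(1-\rho)}(N-M+j)\,;\,\rho<1\big].
\end{equation}
In this expectation $\rho=g_s+x_1+\dots+x_{M-s}$, and the $x_i$ are
independent exponentials of rate $tM$ conditioned to be at most
$b_s/M$.

Let $(1-c)_+<r\le y\le1$. Choose $j/M\to r$ and $s/M\to y$, with $s=M$
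if $y=1$. Then $M^{-1}\log B_t(s,j)\to-J_t(r,y)$, since $a>0$, and
$b>0$ for $y<1$. By the law of large numbers, $t(1-\rho)$ converges in
probability to the left side of
\begin{equation}\label{eq:sad}
  t\big(1-g(y)\big)-(1-y)\Big(1-\frac{tb}{e^{tb}-1}\Big)=c-1+r ,
\end{equation}
where the second term is absent for $y=1$. If $t$ solves
Eq.~\ref{eq:sad}, the expectation in Eq.~\ref{eq:lb} is $e^{o(M)}$,
and so
\begin{equation}\label{eq:lb2}
  \liminf\frac1M\log\Prob(D\ge j)\ge-J_t(r,y).
\end{equation}
If $g(y)<1$, a solution exists, because the left side of
Eq.~\ref{eq:sad} tends to $0$ as $t\to0$ and to $\infty$ as
$t\to\infty$. If $g(y)=1$, then $y=1$ and
$J_t=(c-1+r)\log t+\text{const}$, so $\sup_tJ_t=\infty$. For $r>r_0$
the left side of Eq.~\ref{eq:lb2} is therefore at least $-I(r)$.

To make this bound local, take two independent matrices and turn the
first into the second one column at a time. Each intermediate matrix
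has the original law, and $D$ changes by at most one at each step.
Hence
\[
  \Prob(D\ge j)\,\Prob(D\le j)\le(N+1)\,\Prob(D=j).
\]
For $r>r_0$ we have $\Prob(D\le j)\to1$. This completes the proof of
Result~\ref{res:ldp}.

\paragraph{Positive $\theta$: lower bound.}
The limit $\Lambda(\theta)$ now exists by Varadhan's lemma. Let
$\bar\Lambda(\theta)=\max_y\varphi(y)$ and
$\Delta=\bar\Lambda-\Lambda$. The function $\Delta$ is locally
Lipschitz and vanishes at $0$, and Eq.~\ref{eq:up} gives $\Delta\ge0$.
Take $\theta>0$ at which $\Lambda$ and $\bar\Lambda$ are both
differentiable, and let $y$ maximize $\varphi$. If $y=0$, then
$\bar\Lambda=0\le\Lambda$ and $\Delta(\theta)=0$.

If $y>0$, put $t=c/(1-pg(y))$. Then
\[
  \varphi'(y)=p\Big[\log\frac{q(1-py)}{y}-tb\Big]=0 .
\]
This holds also when $y=1$, because $\varphi'(1)=-ptb\le0$. Thus
\[
  e^{-tb}=\frac{y}{q(1-py)},\qquad 1-e^{-tb}=\frac{1-y}{1-py},\qquad
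  r:=\bar\Lambda'(\theta)=\frac{\partial\varphi}{\partial\theta}
  =y-\frac{ta}{q}.
\]
With these values both sides of Eq.~\ref{eq:sad} equal
$t(1-g(y))-(1-y)+tby/q$. Substitution also gives
\[
  \theta r-J_t(r,y)=-\log(1-py)-pta+H(c,t)=\varphi(y).
\]
If $r>(1-c)_+$, Eq.~\ref{eq:lb2} yields
$\Lambda(\theta)\ge\varphi(y)$, so $\Delta(\theta)=0$. Otherwise
$\Delta'(\theta)\le0$, because $D\ge(M-N)_+$ implies
$\Lambda'\ge(1-c)_+$. So $\Delta'\le0$ almost everywhere on the set
$\{\Delta>0\}$, and $\Delta$ vanishes identically. This completes the
proof of Result~\ref{res:mom}.

\section{Calculation of the Sign of {\boldmath$\psi''$}}
\label{app:psi}

Let $u$ have density proportional to $u^{2-\beta}e^{-xu}$ on
$[1,\infty)$, and put $Q(x)=\E u^2/(\E u)^2$. Differentiation gives
\[
  \psi'=\psi\,\E u\ge\psi,\qquad
  \psi''=\psi\,(\E u)^2\,\big(2-Q(x)\big).
\]

For $\beta\le2$ the density is log-concave. A variable with a
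log-concave density on $[0,\infty)$ has variance at most its squared
mean~\cite{kpb}. Applied to $u-1$, this gives $\Var\,u<(\E u)^2$, that
is, $Q<2$.

For $\beta>2$, let $x\to0$. The integral $\int_1^\infty u^ne^{-xu}du$
is asymptotic to $\Gamma(n+1)x^{-n-1}$ for $n>-1$, to $\log(1/x)$ for
$n=-1$, and to $1/(-n-1)$ for $n<-1$. Hence
\[
  Q(0+)=\begin{cases}
    (4-\beta)/(3-\beta), & 2<\beta<3,\\
    \infty, & 3\le\beta\le5,\\
    (\beta-4)^2/\big[(\beta-3)(\beta-5)\big], & \beta>5 .
  \end{cases}
\]
So $Q(0+)>2$ for $2<\beta<4+\sqrt2$, and $Q(0+)\le2$ for
$\beta\ge4+\sqrt2$.

It remains to show that $Q(x)<Q(0+)$ for $\beta>5$ and $x>0$. Put
$\mathcal L(\lambda)=\lambda\int_0^\infty\exp(-\lambda z-xe^z)\,dz$.
The substitution $u=e^z$ gives
\[
  Q(x)=Q(0+)\,
  \frac{\mathcal L(\beta-3)\,\mathcal L(\beta-5)}{\mathcal L(\beta-4)^2}.
\]
We have $(\log\mathcal L)''=\Var\,z-\lambda^{-2}$, where $z$ has
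density proportional to $\exp(-\lambda z-xe^z)$ on $[0,\infty)$. The
hazard rate of $z$ is everywhere larger than $\lambda$. So $z$ is the
image of an exponential variable of rate $\lambda$ under a map that
strictly decreases distances, and $\Var\,z<\lambda^{-2}$. Thus
$\mathcal L$ is strictly log-concave, and the inequality follows.

\end{document}
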